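\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}

\title{Ends, conical points and hyperfiniteness of convergence actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the action of every finitely generated group on its space of ends is hyperfinite. No accessibility assumption is needed. We also show that every convergence action of a countable group is hyperfinite on its conical limit set. Both results extend to Borel actions lying over these spaces. The non-conical points of a general convergence action are left open.
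\end{abstract}

\section{Introduction}

An equivalence relation on a standard Borel space is hyperfinite if it can be exhausted by Borel equivalence relations with finite classes. This is a strong form of amenability which allows no exceptional null set. Actions of non-amenable groups on their boundaries are a main source of examples. They are often known to be amenable, but a proof of hyperfiniteness has to deal with every boundary point.

For free groups, hyperfiniteness of the boundary action follows from the theorem of Dougherty, Jackson and Kechris on tail equivalence \cite{DJK}. It was proved for cubulated hyperbolic groups by Huang, Sabok and Shinko \cite{HSS}, and for all hyperbolic groups by Marquis and Sabok \cite{MS}, with a second proof by Naryshkin and Vaccaro \cite{NV}. Karpinski treated Bowditch boundaries of relatively hyperbolic groups \cite{Kar}. Further results concern curve graphs \cite{PS}, trees \cite{KOSS}, acylindrically hyperbolic groups \cite{Oya} and small cancellation groups \cite{KOO}. Recently, Karpinski and Miraftab \cite{KM} proved a combination theorem for hyperbolic graphs with an invariant tree-decomposition having finitely many orbits of edges.

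Gromov boundaries of hyperbolic groups and Bowditch boundaries are examples of \emph{convergence actions}. So are the actions of a finitely generated group on its space of ends and on its Floyd boundary \cite{Karl}. It is therefore natural to ask the following.

\begin{ques}\label{q:general}
Is every convergence action of a countable group on a compact metrizable space hyperfinite? In particular, is the action of a finitely generated group on its space of ends hyperfinite?
\end{ques}

For an accessible group, all but countably many ends are ends of a single tree with finite edge stabilizers, and the second question is answered by \cite{KOSS}. For inaccessible groups, which exist by \cite{Dun}, there is no such tree. We answer the second question for all groups. For the first question we obtain a partial answer, which covers all conical limit points.

\begin{mainthm}
Let $G$ be a countable group acting by Borel automorphisms on a standard Borel space $Z$.
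\begin{enumerate}
\item[(1)] Suppose that $G$ acts with finite edge stabilizers on a connected locally finite graph with space of ends $\Omega$. Then $G\curvearrowright\Omega$ is hyperfinite. More generally, let $\pi\colon Z\to\Omega$ be an equivariant Borel map. Then $G\curvearrowright Z$ is hyperfinite if and only if $G_\xi\curvearrowright\pi^{-1}(\xi)$ is hyperfinite for every end $\xi$ whose stabilizer $G_\xi$ is infinite.
\item[(2)] Suppose that $G$ has a non-elementary convergence action on a compact metrizable space, with conical limit set $\Lambda_c$. Then $G\curvearrowright\Lambda_c$ is hyperfinite. More generally, $G\curvearrowright Z$ is hyperfinite whenever there is an equivariant Borel map $\pi\colon Z\to\Lambda_c$.
\end{enumerate}
\end{mainthm}

In part (1) the action on the graph need not be cocompact, and the degrees need not be bounded. Taking for $Z$ the Gromov boundary of a hyperbolic graph gives a combination theorem of the type proved in \cite{KM}. That paper allows infinite edge stabilizers, which we do not; on the other hand, we need no tree-decomposition with finitely many orbits of edges.

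In part (2) the group need not be finitely generated. The statement applies to the conical points of any Floyd boundary. It also applies to the radial limit set of any non-elementary proper action on a proper hyperbolic space, without cocompactness or bounded geometry. It has the following consequence.

\begin{cor}\label{cor:countable}
A convergence action of a countable group with only countably many non-conical limit points is hyperfinite.
\end{cor}

This contains the hyperfiniteness theorems of \cite{MS} and \cite{Kar}, since parabolic points form a countable set. The proof given here uses only the convergence property.

Both parts follow the scheme of \cite{MS,NV,Oya,KOO}. One makes a canonical choice of a path towards each boundary point, and shows that an orbit splits into finitely many tail classes of such paths. In \cite{KOO} this is done by applying the pigeonhole principle to a bounded set of vertices through which all the paths must pass. We use the same count in part (2). There are no geodesics in our setting, so the paths are chains of nested annuli, in the spirit of Bowditch \cite{Bow98}, and the bottleneck comes from the convergence property. In part (1) the paths are chains of cuts taken from the nested family of Dicks and Dunwoody \cite{DD}. These cuts can have unbounded size, so there is no bottleneck. Instead we show that, apart from countably many exceptions, an end can be approached from at most two directions.

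We stress that we do not answer the first part of Question~\ref{q:general} in full. What remains is the following.

\begin{ques}\label{q:rest}
Is every convergence action of a countable group hyperfinite on its set of non-conical limit points? Is this true at least for Floyd boundaries?
\end{ques}

\section{Preliminaries}

\subsection{Descriptive set theory}

A Borel equivalence relation on a standard Borel space is \textbf{countable} (respectively, \textbf{finite}) if all its classes are. It is \textbf{hyperfinite} if it is the union of an increasing sequence of finite Borel equivalence relations. A Borel action of a countable group is called hyperfinite if its orbit equivalence relation is. A \textbf{Borel reduction} of $E$ to $F$ is a Borel map $f$ such that $xEy\iff f(x)Ff(y)$.

We use the following standard facts about countable Borel equivalence relations; see \cite[Proposition 5.2]{DJK} and \cite[Proposition 1.3]{JKL}. Hyperfiniteness passes to restrictions to Borel sets, and to relations that are Borel reducible to a hyperfinite one. A relation with a Borel transversal is hyperfinite, and so is any relation on a countable set. If the space is partitioned into countably many invariant Borel sets, and the restriction to each of them is hyperfinite, then the whole relation is hyperfinite.

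For a Borel map $T\colon Y\to Y$, the \textbf{tail equivalence relation} $E_t(T)$ is given by
\[
y\mathrel{E_t(T)}y'\iff T^m(y)=T^n(y')\ \text{ for some } m,n\geq 0 .
\]

\begin{prop}\label{prop:criterion}
Let $E$ be a countable Borel equivalence relation on $Y$, and let $T\colon Y\to Y$ be a Borel map with $yET(y)$ for all $y$. If every $E$-class contains only finitely many $E_t(T)$-classes, then $E$ is hyperfinite.
\end{prop}

\begin{proof}
The map $T$ is countable-to-one, so $E_t(T)$ is hyperfinite by \cite[Corollary 8.2]{DJK}. By \cite[Proposition 1.3(vii)]{JKL}, a countable Borel equivalence relation is hyperfinite if it contains a hyperfinite one and each of its classes splits into finitely many classes of the latter.
\end{proof}

\subsection{Cuts and ends}

Let $\Gamma$ be a connected locally finite graph with vertex set $V$. For $U\subset V$, write $U^c=V\setminus U$ and let $\delta U$ be the set of edges joining $U$ to $U^c$. A \textbf{cut} is a non-empty proper subset $U\subset V$ with $\delta U$ finite. There are countably many cuts. A cut is \textbf{tight} if both $U$ and $U^c$ span connected subgraphs. Two cuts $U,W$ are \textbf{nested} if one of the sets
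\[
U\cap W,\qquad U\cap W^c,\qquad U^c\cap W,\qquad U^c\cap W^c
\]
is empty.

An end $\xi$ \textbf{lives in} a cut $U$ if its rays are eventually contained in $U$. Every end lives in exactly one of $U$ and $U^c$. If $\xi$ lives in both $U$ and $W$, then $U\cap W\neq\emptyset$. The sets of ends living in a given cut form a basis of clopen sets for the compact metrizable space of ends $\Omega$.

The next statement follows from \cite[Theorem II.2.20]{DD}, which provides an invariant nested family of tight cuts generating the Boolean ring of all sets with finite coboundary.

\begin{thm}[Dicks--Dunwoody]\label{thm:DD}
There is an $\mathrm{Aut}(\Gamma)$-invariant family $\E$ of pairwise nested tight cuts, closed under complementation, with the following property. For any two distinct ends $\xi,\xi'$ there is $W\in\E$ such that $\xi$ lives in $W$ and $\xi'$ lives in $W^c$.
\end{thm}

\begin{lem}\label{lem:finitecuts}
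For all cuts $W_0\subset U$ and all $n\in\N$, there are only finitely many tight cuts $W$ with $W_0\subset W\subset U$ and $|\delta W|\leq n$.
\end{lem}

\begin{proof}
Fix a path from a vertex of $W_0$ to a vertex of $U^c$. For each such $W$, the set $\delta W$ contains an edge of this path. By \cite[Proposition 4.1]{TW}, a given edge belongs to $\delta W$ for only finitely many tight cuts $W$ with $|\delta W|\leq n$.
\end{proof}

\subsection{Convergence actions}

We refer to \cite{Bow99,Tuk} for the facts recalled here. Let $(M,d)$ be a compact metric space with at least three points. We write $B(x,r)$ for open balls.

\begin{defn}
An action of a countable group $G$ on $M$ by homeomorphisms is a \textbf{convergence action} if every sequence of distinct elements of $G$ has a subsequence $(g_n)$ for which there are $a,b\in M$ with $g_n\to b$ uniformly on compact subsets of $M\setminus\{a\}$. The \textbf{limit set} $\Lambda$ consists of all points $b$ arising in this way. The action is \textbf{non-elementary} if $|\Lambda|\geq 3$.
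\end{defn}

The set $\Lambda$ is closed and invariant, and $G$ acts properly discontinuously on $M\setminus\Lambda$. If the action is non-elementary, then $\Lambda$ has no isolated points and $G\curvearrowright\Lambda$ is again a convergence action.

\begin{defn}
A point $\xi\in M$ is \textbf{conical} if there are $g_n\in G$ and distinct points $a,b\in M$ such that $g_n\xi\to a$ and $g_n\to b$ uniformly on compact subsets of $M\setminus\{\xi\}$. The set of conical points is denoted by $\Lambda_c$.
\end{defn}

We have $\Lambda_c\subset\Lambda$. For a non-elementary action, the conical points of $G\curvearrowright M$ and of $G\curvearrowright\Lambda$ coincide. We need the convergence property in a uniform form.

\begin{lem}\label{lem:uniform}
For every $\eta>0$ there is a finite set $F\subset G$ such that for each $f\in G\setminus F$ there are $a,b\in M$ with $f(M\setminus B(a,\eta))\subset B(b,\eta)$.
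\end{lem}

\begin{proof}
Otherwise there is a sequence of distinct elements for which no such points exist. A subsequence converges to some point $b$ uniformly on a set of the form $M\setminus B(a,\eta)$, which is a contradiction.
\end{proof}

\section{Hyperfiniteness of the action on the space of ends}\label{sec:ends}

In this section, $G$ is a countable group acting with finite edge stabilizers on a connected locally finite graph $\Gamma$ with at least two ends. Fix a family $\E$ as in Theorem~\ref{thm:DD}. For $\xi\in\Omega$, put
\[
\U(\xi)=\{U\in\E : \xi\text{ lives in }U\}.
\]
This set is non-empty, since $\E$ is non-empty and closed under complementation.

\subsection{Directions at an end}

Any two members of $\U(\xi)$ intersect. As they are nested, either one contains the other or their union is $V$. Consequently,
\begin{equation}\label{eq:chain}
\text{for each }U\in\U(\xi),\text{ the set }\{W\in\U(\xi):W\subset U\}\text{ is totally ordered by inclusion.}
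\end{equation}

\begin{defn}
For $U,U'\in\U(\xi)$, write $U\sim_\xi U'$ if some $W\in\U(\xi)$ is contained in $U\cap U'$. By \eqref{eq:chain}, this is an equivalence relation. Its classes are the \textbf{directions} at $\xi$.

An end $\xi$ is \textbf{exceptional} if it has at least three directions, or if $\U(\xi)$ has an element that is minimal under inclusion. The set of non-exceptional ends is denoted by $\Omega_0$.
\end{defn}

\begin{lem}\label{lem:exceptional}
There are only countably many exceptional ends. In particular, $\Omega_0$ is an invariant Borel set.
\end{lem}

\begin{proof}
Let $\xi\neq\xi'$ be ends, and choose $W\in\U(\xi)$ with $W^c\in\U(\xi')$. If $U\in\U(\xi)\cap\U(\xi')$, then $U$ meets both $W$ and $W^c$. Since $U$ and $W$ are nested, we get
\begin{equation}\label{eq:alternative}
W\subsetneq U\quad\text{or}\quad W^c\subsetneq U.
\end{equation}
The inclusions are strict because both ends live in $U$.

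By \eqref{eq:alternative}, a cut cannot be minimal in both $\U(\xi)$ and $\U(\xi')$. Next, let $U_1,U_2,U_3\in\U(\xi)\cap\U(\xi')$. Two of these cuts satisfy the same alternative in \eqref{eq:alternative}, so they lie in the same direction at $\xi$ or in the same direction at $\xi'$. Hence a given triple of cuts represents three different directions for at most one end.

Thus every exceptional end is determined by one cut or by three cuts, and there are countably many of these.
\end{proof}

\subsection{Canonical chains of cuts}

Fix $\xi\in\Omega_0$ and $U\in\U(\xi)$. Since $U$ is not minimal, there are members of $\U(\xi)$ strictly contained in $U$. Consider those among them for which $|\delta W|$ is smallest. By \eqref{eq:chain} and Lemma~\ref{lem:finitecuts}, there is a largest such cut with respect to inclusion. We denote it by $S_\xi(U)$. The definition is equivariant:
\[
S_{g\xi}(gU)=gS_\xi(U)\qquad\text{for all }g\in G.
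\]
This choice is modelled on the treatment of sequences tending to infinity in the proof of the tail equivalence theorem \cite{DJK}.

Call $W\in\U(\xi)$ a \textbf{record} if $|\delta W|\leq|\delta W'|$ for all $W'\in\U(\xi)$ with $W'\subset W$. By construction, $S_\xi(U)$ is always a record.

\begin{lem}\label{lem:records}
Let $\xi\in\Omega_0$ and $U\in\U(\xi)$. Every record $W\subsetneq U$ is equal to $S_\xi^i(U)$ for some $i\geq1$.
\end{lem}

\begin{proof}
We first show that $W\subset S_\xi(U)$. If not, then $S_\xi(U)\subsetneq W$ by \eqref{eq:chain}. As $W$ is a record, $|\delta W|\leq|\delta S_\xi(U)|$. Thus $W$ also has the smallest possible coboundary among the members of $\U(\xi)$ strictly contained in $U$. This contradicts the maximality of $S_\xi(U)$.

Suppose that $W\neq S_\xi^i(U)$ for all $i\geq1$. Applying the first paragraph repeatedly, we obtain $W\subsetneq S^i_\xi(U)$ for all $i$. Each $S_\xi^i(U)$ with $i\geq1$ is a record, so $|\delta S^i_\xi(U)|\leq|\delta W|$. These cuts are distinct and lie between $W$ and $U$, which contradicts Lemma~\ref{lem:finitecuts}.
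\end{proof}

\begin{cor}\label{cor:merge}
If $\xi\in\Omega_0$ and $U\sim_\xi U'$, then $S_\xi^i(U)=S_\xi^j(U')$ for some $i,j\geq1$.
\end{cor}

\begin{proof}
Choose $W\in\U(\xi)$ with $W\subset U\cap U'$. Then $S_\xi(W)$ is a record strictly contained in both $U$ and $U'$, so Lemma~\ref{lem:records} applies to both.
\end{proof}

\begin{prop}\label{prop:ends}
Let $Z$ be a standard Borel $G$-space with an equivariant Borel map $\pi\colon Z\to\Omega_0$. Then $G\curvearrowright Z$ is hyperfinite.
\end{prop}

\begin{proof}
Let $\widehat Y=\{(z,U)\in Z\times\E: U\in\U(\pi(z))\}$, with the diagonal action of $G$. The stabilizer $G_U$ of a cut $U$ preserves the finite non-empty set of edges $\delta U$, so it is finite. Choose one representative in each $G$-orbit in $\E$. Then $Y=\widehat Y/G$ is the disjoint union, over these representatives $U$, of the quotients of Borel subsets of $Z$ by the finite groups $G_U$. Hence $Y$ is a standard Borel space. We write $[z,U]$ for its points.

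Define a countable Borel equivalence relation $E$ on $Y$ by declaring $[z,U]$ and $[z',U']$ equivalent if $z'\in Gz$. Put
\[
T[z,U]=[z,S_{\pi(z)}(U)].
\]
This map is well defined by equivariance. It is Borel, since the definition of $S_\xi(U)$ involves only quantifiers over the countable set $\E$ and clopen conditions on $\xi$.

The $E$-class of $[z,U]$ consists of the points $[z,U']$ with $U'\in\U(\pi(z))$. There are at most two directions at $\pi(z)$. By Corollary~\ref{cor:merge}, this class therefore contains at most two $E_t(T)$-classes. So $E$ is hyperfinite by Proposition~\ref{prop:criterion}.

Finally, enumerate $\E$ and send $z\in Z$ to $[z,U]$, where $U$ is the first member of $\U(\pi(z))$. This is a Borel reduction of the orbit equivalence relation on $Z$ to $E$.
\end{proof}

\section{Hyperfiniteness of the action on the conical limit set}\label{sec:conical}

In this section, $G\curvearrowright M$ is a non-elementary convergence action. We replace $M$ by $\Lambda$, so that every non-empty open subset of $M$ is infinite.

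\subsection{Gates}

For $\varepsilon>0$, let $\Lambda_\varepsilon$ be the set of points $\xi\in M$ with the following property. For every non-empty compact set $K\subset M\setminus\{\xi\}$ and every $\eta>0$, there is $g\in G$ such that
\[
\diam(gK)<\eta\qquad\text{and}\qquad d(g\xi,gK)>10\varepsilon .
\]

The set $\Lambda_\varepsilon$ is invariant. It is Borel, because it suffices to test rational $\eta$ and sets $K=M\setminus O$, where $O\neq M$ is a neighbourhood of $\xi$ from a fixed countable basis. The sets $\Lambda_\varepsilon$ increase as $\varepsilon$ decreases, and their union is $\Lambda_c$. Indeed, a conical point with $d(a,b)>10\varepsilon$ belongs to $\Lambda_\varepsilon$. Conversely, a point of $\Lambda_\varepsilon$ is seen to be conical by exhausting $M\setminus\{\xi\}$ by compact sets and passing to a subsequence.

Fix $\varepsilon>0$ so small that $M$ contains three points at mutual distances at least $8\varepsilon$. Then $M$ is not the union of two open balls of radius $4\varepsilon$. Fix a finite set $P\subset M$ such that every point of $M$ is at distance less than $\varepsilon$ from $P$. Let $F\subset G$ be given by Lemma~\ref{lem:uniform} for $\eta=\varepsilon/2$. Until the end of this subsection we also fix $\xi\in\Lambda_\varepsilon$.

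\begin{defn}
A \textbf{gate} at $\xi$ is a pair $\gamma=(g,p)\in G\times P$ with $d(g\xi,p)\geq8\varepsilon$. Its \textbf{back} and its \textbf{front} are the disjoint non-empty open sets
\[
\gamma^-=g^{-1}B(p,4\varepsilon)\qquad\text{and}\qquad \gamma^+=g^{-1}B(g\xi,\varepsilon).
\]
Let $\beta=(k,r)$ be another gate at $\xi$. We write $\gamma\prec\beta$ if $\gamma^+\cup\beta^-=M$, that is, if
\[
k(M\setminus\gamma^+)\subset B(r,4\varepsilon).
\]
We say that $\beta$ \textbf{follows} $\gamma$ if the stronger condition $k(M\setminus\gamma^+)\subset B(r,3\varepsilon)$ holds.
\end{defn}

If $\gamma\prec\beta$, then $\beta^+\subset M\setminus\beta^-\subset\gamma^+$. It follows that $\prec$ is transitive. It is irreflexive by the choice of $\varepsilon$. So $\prec$ is a strict partial order.

\begin{lem}\label{lem:far}
There is a gate at $\xi$. Moreover, for any gates $\gamma_1,\ldots,\gamma_m$ there is a gate $\beta=(k,r)$ such that $k(M\setminus\gamma_i^+)\subset B(r,2\varepsilon)$ for all $i$. In particular, $\beta$ follows each $\gamma_i$.
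\end{lem}

\begin{proof}
Let $K\subset M\setminus\{\xi\}$ be non-empty and compact. Choose $k\in G$ with $\diam(kK)<\varepsilon$ and $d(k\xi,kK)>10\varepsilon$. Choose $r\in P$ at distance less than $\varepsilon$ from a point of $kK$. Then $d(k\xi,r)>9\varepsilon$, so $(k,r)$ is a gate, and $kK\subset B(r,2\varepsilon)$. For the second statement, take $K=\bigcup_i(M\setminus\gamma_i^+)$.
\end{proof}

\begin{lem}\label{lem:interval}
For any gates $\gamma$ and $\beta$, there are only finitely many gates $\alpha$ with $\gamma\prec\alpha\prec\beta$.
\end{lem}

\begin{proof}
Let $\alpha=(h,q)$ be such a gate. Then $\gamma^-\subset M\setminus\gamma^+\subset\alpha^-$ and $\beta^+\subset\alpha^+$. Hence
\[
d(hx,hy)\geq 8\varepsilon-4\varepsilon-\varepsilon=3\varepsilon\qquad\text{for all }x\in\gamma^-,\ y\in\beta^+ .
\]
Suppose that there are infinitely many such gates. Since $P$ is finite, they involve infinitely many elements $h$. Some sequence $(h_n)$ of these converges to a point $b$ on $M\setminus\{a\}$, for some $a\in M$. The sets $\gamma^-$ and $\beta^+$ are infinite, so we can choose $x\in\gamma^-$ and $y\in\beta^+$ different from $a$. Then $d(h_nx,h_ny)\to0$, a contradiction.
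\end{proof}

The next lemma is the source of the bottleneck. It says that gates lying between a common point $x$ and $\xi$ are comparable, up to a bounded number of exceptions.

\begin{lem}\label{lem:compare}
Let $\gamma=(g,p)$ and $\beta=(k,r)$ be gates with $kg^{-1}\notin F$. Suppose that some $x\in M$ satisfies $d(gx,p)<3\varepsilon$ and $d(kx,r)<2\varepsilon$. Then either $\beta$ follows $\gamma$, or $\beta\prec\gamma$.
\end{lem}

\begin{proof}
Put $f=kg^{-1}$, and choose $a,b\in M$ with $f(M\setminus B(a,\varepsilon/2))\subset B(b,\varepsilon/2)$. We have $d(gx,g\xi)>5\varepsilon$, so the points $gx$ and $g\xi$ do not both lie in $B(a,\varepsilon/2)$. Their images under $f$ satisfy $d(kx,k\xi)>6\varepsilon$, so they do not both lie outside this ball either. Thus exactly one of them lies in it.

Suppose first that $g\xi\in B(a,\varepsilon/2)$. Then $B(a,\varepsilon/2)\subset B(g\xi,\varepsilon)$ and $kx\in B(b,\varepsilon/2)$. Therefore
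\[
k(M\setminus\gamma^+)=f\big(M\setminus B(g\xi,\varepsilon)\big)\subset B(b,\varepsilon/2)\subset B(kx,\varepsilon)\subset B(r,3\varepsilon),
\]
and $\beta$ follows $\gamma$.

Suppose now that $gx\in B(a,\varepsilon/2)$. Then $B(a,\varepsilon/2)\subset B(p,4\varepsilon)$ and $k\xi\in B(b,\varepsilon/2)$. Therefore
\[
k(M\setminus\gamma^-)=f\big(M\setminus B(p,4\varepsilon)\big)\subset B(b,\varepsilon/2)\subset B(k\xi,\varepsilon).
\]
This says that $M\setminus\gamma^-\subset\beta^+$, that is, $\beta\prec\gamma$.
\end{proof}

\subsection{Canonical chains of gates}

Fix an enumeration of $G\times P$. Let $\xi\in\Lambda_\varepsilon$ and let $\gamma=(g,p)$ be a gate at $\xi$. By Lemmas~\ref{lem:far} and~\ref{lem:interval}, the set of gates that follow $\gamma$ has $\prec$-minimal elements. Among these, let $S_\xi(\gamma)=(h,q)$ be the one for which $(hg^{-1},q)$ comes first in the enumeration.

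For $t\in G$, the map $(g,p)\mapsto(gt^{-1},p)$ is a bijection from the gates at $\xi$ to the gates at $t\xi$. It preserves both $\prec$ and the relation of following, and it does not change the products $hg^{-1}$. Hence it conjugates $S_\xi$ to $S_{t\xi}$. In particular,
\begin{equation}\label{eq:equivariance}
S_\xi(g,p)=(h,q)\iff S_{g\xi}(1,p)=(hg^{-1},q).
\end{equation}

\begin{lem}\label{lem:bottleneck}
Let $\gamma$ and $\beta=(k,r)$ be gates at $\xi$ with $k(M\setminus\gamma^+)\subset B(r,2\varepsilon)$. Write $S_\xi^i(\gamma)=(g_i,p_i)$. Then $kg_i^{-1}\in F$ for some $i\geq1$.
\end{lem}

\begin{proof}
Put $\gamma_i=S^i_\xi(\gamma)$ for $i\geq0$, and choose $x\in M\setminus\gamma^+$. Then $d(kx,r)<2\varepsilon$. The fronts $\gamma_i^+$ decrease, so $x\notin\gamma_i^+$ for all $i$. Since $\gamma_{i+1}$ follows $\gamma_i$, we get
\[
d(g_{i+1}x,p_{i+1})<3\varepsilon\qquad\text{for all }i\geq0.
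\]

Assume that $kg_i^{-1}\notin F$ for all $i\geq1$. We show by induction that $\beta$ follows every $\gamma_i$. For $i=0$ this holds by hypothesis. Suppose that $\beta$ follows $\gamma_i$. The gate $\gamma_{i+1}$ is $\prec$-minimal among the gates following $\gamma_i$, so $\beta\prec\gamma_{i+1}$ is false. By Lemma~\ref{lem:compare}, $\beta$ follows $\gamma_{i+1}$.

We obtain an infinite chain $\gamma_0\prec\gamma_1\prec\gamma_2\prec\cdots$ all of whose terms precede $\beta$. This contradicts Lemma~\ref{lem:interval}.
\end{proof}

\begin{prop}\label{prop:conical}
Let $Z$ be a standard Borel $G$-space with an equivariant Borel map $\pi\colon Z\to\Lambda_\varepsilon$. Then $G\curvearrowright Z$ is hyperfinite.
\end{prop}

\begin{proof}
Let $Y=\{(z,p)\in Z\times P: d(\pi(z),p)\geq8\varepsilon\}$. Define a countable Borel equivalence relation $E$ on $Y$ by declaring $(z,p)$ and $(z',p')$ equivalent if $z'\in Gz$. Put
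\[
T(z,p)=(hz,q),\qquad\text{where }(h,q)=S_{\pi(z)}(1,p).
\]

We check that $T$ is Borel. For fixed elements of $G\times P$, being a gate at $\xi$ is a closed condition on $\xi$. The relation $\prec$ and the relation of following each assert that a fixed compact set is contained in a ball $B(g\xi,\varepsilon)$, which is an open condition on $\xi$. The definition of $S_\xi$ involves only these conditions and quantifiers over the countable set $G\times P$.

Fix $z\in Z$ and put $\xi=\pi(z)$. The map $\phi(g,p)=(gz,p)$ sends the set of gates at $\xi$ onto the $E$-class lying over $Gz$. By \eqref{eq:equivariance}, we have $\phi\circ S_\xi=T\circ\phi$.

Let $N=|F|\,|P|$, and let $\gamma_0,\ldots,\gamma_N$ be any gates at $\xi$. Choose $\beta=(k,r)$ for these gates as in Lemma~\ref{lem:far}. By Lemma~\ref{lem:bottleneck}, the forward $S_\xi$-orbit of each $\gamma_j$ meets the set
\[
\{(g,p)\in G\times P: kg^{-1}\in F\},
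\]
which has $N$ elements. So two of these orbits meet, and two of the points $\phi(\gamma_j)$ are $E_t(T)$-equivalent. Thus every $E$-class contains at most $N$ classes of $E_t(T)$. By Proposition~\ref{prop:criterion}, $E$ is hyperfinite.

Finally, send $z\in Z$ to $(gz,p)$, where $(g,p)$ is the first gate at $\pi(z)$ in our enumeration. This is a Borel reduction of the orbit equivalence relation on $Z$ to $E$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem]
(1) We prove the general statement. The case $Z=\Omega$ follows from it, since the fibres are then single points.

The orbit equivalence relation of $G_\xi\curvearrowright\pi^{-1}(\xi)$ is the restriction to $\pi^{-1}(\xi)$ of the orbit equivalence relation of $G\curvearrowright Z$. This proves that the condition is necessary.

Conversely, assume that the condition holds. If the graph has at least two ends, define $\Omega_0$ as in Section~\ref{sec:ends}; otherwise put $\Omega_0=\emptyset$. By Proposition~\ref{prop:ends}, the action on $\pi^{-1}(\Omega_0)$ is hyperfinite. By Lemma~\ref{lem:exceptional}, the rest of $Z$ is a countable disjoint union of invariant Borel sets of the form $\pi^{-1}(G\xi)$.

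Fix such an end $\xi$. For each $\zeta\in G\xi$, choose $g_\zeta\in G$ with $g_\zeta\zeta=\xi$. The map $z\mapsto g_{\pi(z)}z$ is a Borel reduction of the orbit equivalence relation on $\pi^{-1}(G\xi)$ to that of $G_\xi\curvearrowright\pi^{-1}(\xi)$. The latter has finite classes if $G_\xi$ is finite, and is hyperfinite by assumption otherwise. Hence $G\curvearrowright Z$ is hyperfinite.

(2) Choose a sequence $\varepsilon_1>\varepsilon_2>\cdots$ tending to $0$, with $\varepsilon_1$ as small as required in Section~\ref{sec:conical}. Then $\Lambda_c$ is the increasing union of the invariant Borel sets $\Lambda_{\varepsilon_n}$. So $Z$ is partitioned into the invariant Borel sets
\[
\pi^{-1}(\Lambda_{\varepsilon_1})\qquad\text{and}\qquad\pi^{-1}(\Lambda_{\varepsilon_{n+1}}\setminus\Lambda_{\varepsilon_n}),\quad n\geq1 .
\]
The action on each of them is hyperfinite by Proposition~\ref{prop:conical}. Hence so is the action on $Z$.
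\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
Write $M\setminus\Lambda$ as an increasing union of compact sets $K_n$. By proper discontinuity, each orbit in $M\setminus\Lambda$ meets each $K_n$ in a finite set. For each orbit, take the first $K_n$ that it meets, and select the least point of the intersection with respect to a fixed Borel linear order on $M$. This gives a Borel transversal, so the action on $M\setminus\Lambda$ is hyperfinite.

If the action is elementary, then $\Lambda$ is finite and we are done. Otherwise, the action on $\Lambda_c$ is hyperfinite by the Main Theorem, and $\Lambda\setminus\Lambda_c$ is countable by assumption.
\end{proof}

\end{document}
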